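\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title{Meyniel's conjecture on expanders of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyniel's conjecture asserts that $O(\sqrt n\,)$ cops can catch a robber on any connected graph of order $n$. We prove the conjecture for vertex-transitive expanders of bounded degree, and hence for all Cayley expanders. We also show that $O(\sqrt n\,\log\log n)$ cops suffice on every expander of bounded degree, and that $O(\sqrt{n\log n}\,)$ cops suffice on every graph of bounded degree and logarithmic diameter.
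\end{abstract}

\section{Introduction}

In the game of Cops and Robbers, a team of cops chases one robber on a graph $G$. The cops are placed on vertices first, and the robber, who sees them, is placed next. The two sides then alternate, starting with the cops, and in a move each piece either crosses an edge or stays where it is. The cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $c(G)$ is the least number of cops who can force a win.

The central question about this game is due to Meyniel (see \cite{frankl}).

\begin{conjecture}\label{conj:meyniel}
Every connected graph $G$ of order $n$ satisfies $c(G)=O(\sqrt n\,)$.
\end{conjecture}

The conjecture is known for graphs of diameter two \cite{lupeng}, for random graphs and random regular graphs \cite{pw1,pw2}, and for abelian Cayley graphs \cite{bradshaw}. For a long time the best general bound was of the form $n^{1-o(1)}$ \cite{fkl,lupeng,scottsudakov}. Recently Erde \cite{erde} proved that\footnote{Logarithms are natural unless a base is shown.} $c(G)=O(n^{3/4}\log n)$, and he reports that Geneson found essentially the same bound independently. Erde's main step is the estimate
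\begin{equation}\label{eq:erde}
c(G)=O\bigl(D\sqrt n\,\log n\,\log(\Delta+1)\bigr)
\end{equation}
for graphs of diameter $D$ and maximum degree $\Delta$.

Hosseini, Mohar and Gonzalez Hermosillo de la Maza \cite{hmg} drew attention to graphs of bounded degree by constructing subcubic graphs with cop number $n^{1/2-o(1)}$. Expanders are the natural test case among such graphs, since they have no small separators for the cops to occupy. For $0<\varphi\le1$, we call $G$ a \emph{$\varphi$-expander} if $|N[S]|\ge(1+\varphi)|S|$ whenever $|S|\le n/2$, where $N[S]$ is the closed neighbourhood of $S$. Such a graph has diameter at most $2\lceil\log_{1+\varphi}n\rceil$. Bounds of the form $n^{1-\varepsilon}$ for expanders of bounded degree were given in \cite{bhms,clow}, and \eqref{eq:erde} gives $O(\sqrt n\,\log^2n)$. We prove the following bounds for graphs of bounded degree.

\begin{center}
\begin{tabular}{|c|c|c|}
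\hline
Graphs & Cop number & \\
\hline
vertex-transitive expanders & $O(\sqrt n\,)$ & Theorem \ref{thm:transitive}\\
expanders & $O(\sqrt n\,\log\log n)$ & Theorem \ref{thm:expander}\\
diameter $O(\log n)$ & $O(\sqrt{n\log n}\,)$ & Theorem \ref{thm:diameter}\\
\hline
\end{tabular}
\end{center}

From \cite{erde} we take the idea of adding cops one at a time, each of whom eliminates a share of the robber's remaining walks. There a cop eliminates a share of order $n^{-1/2}$ once. We show that on a vertex-transitive expander he can do so \emph{in every round}. The number of walks grows only by a bounded factor per round, so $O(\sqrt n\,)$ cops are enough.

\section{Entropy reduction}

Throughout, $G$ is a connected graph on a set $V$ of $n\ge2$ vertices, with maximum degree at most $\Delta$ and diameter at most $D$. We put $d=\Delta+1$. For $f:V\to\mathbb R$, let
$$f\up(v)=\max_{v'\in N[v]}f(v'),\qquad f\dn(v)=\min_{v'\in N[v]}f(v').$$
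For functions of a pair $(x,v)$, these operations act on $v$.

A \emph{robber chain} is a stationary Markov chain $X_0,X_1,\dots$ on a finite set of states, together with a map $r$ from states to $V$, such that every state has at most $d$ possible successors and $r(X_{t+1})\in N[r(X_t)]$. We discard states of probability zero and write $\E_x$ for expectation given $X_0=x$. A \emph{certificate} for the chain is a pair of functions $u(x,v)\in[0,1]$ and $k(x)\ge0$ with the following properties:
\begin{itemize}
\item[(a)] $u(x,r(x))=1$ and $\min_v u(x,v)=0$ for every state $x$, and
\item[(b)] $\E_x\,u\up(X_1,v)\le u(x,v)+k(x)$ for every state $x$ and vertex $v$.
\end{itemize}
Its \emph{rate} is $\kappa=\E\,k(X_0)$. One should think of $u(x,v)$ as the advantage of a cop at $v$ over a cop in the worst position. Property (b) says that a cop gains at most $\kappa$ per round on average.

\begin{theorem}\label{thm:reduction}
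If every certificate of every robber chain on $G$ has rate at least $\kappa_0>0$, then $c(G)\le 1+(\log d)/\kappa_0$.
\end{theorem}

\begin{proof}
The cops pass in their first turn, so a round consists of a move of the robber and a reply of the cops. We choose their strategies one at a time. Given the first $j$ strategies, let $H_j$ be the digraph on the positions $x=(r,v_1,\dots,v_j)$ with $r\notin\{v_1,\dots,v_j\}$, and put $r(x)=r$. For each $r'\in N[r]$ there is an arc from $x$ to the position reached when the robber moves to $r'$ and the cops reply, unless this reply leaves a cop on $r'$. The reply of cop $j+1$ will depend only on his own vertex and on the new position in $H_j$.

Let $\rho_j$ be the spectral radius of $H_j$, so that $\rho_0\le d$. A robber who is never caught traces an infinite walk in $H_j$, which forces $\rho_j\ge1$. It therefore suffices to show that, if $\rho_j\ge1$, then cop $j+1$ has a strategy with $\rho_{j+1}\le e^{-\kappa_0}\rho_j$.

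Consider nonnegative functions $\psi(x,v)$ on $V(H_j)\times V$ with $\psi(x,r(x))=0$. They are preserved by the operator
$$(T\psi)(x,v)=\sum_{x\to x'}\psi\dn(x',v).$$
Let $J$ be the indicator function of $v\ne r(x)$. For $\delta>0$, Brouwer's theorem gives $\psi_\delta$ of total sum 1 and $\lambda_\delta>0$ with $T\psi_\delta+\delta J=\lambda_\delta\psi_\delta$. Let the new cop move from $v$ to a vertex of $N[v]$ that minimises $\psi_\delta(x',\cdot)$. The function $\psi_\delta$ is positive on $V(H_{j+1})$, and the adjacency matrix of $H_{j+1}$ maps it to $T\psi_\delta\le\lambda_\delta\psi_\delta$. Hence $\rho_{j+1}\le\lambda_\delta$. There are finitely many strategies, so letting $\delta\to0$ along a subsequence gives a strategy, a number $\lambda\ge\rho_{j+1}$ and a function $\psi\ne0$ with $T\psi=\lambda\psi$. We may assume that $\lambda>0$.

Put $\psi^*(x)=\max_v\psi(x,v)$ and $\Sigma(x)=\sum_{x\to x'}\psi^*(x')$, and note that $\Sigma(x)\ge\lambda\psi^*(x)$. On the positions with $\psi^*>0$, let the arc $x\to x'$ have transition probability $\psi^*(x')/\Sigma(x)$. Any stationary distribution makes this a robber chain. Define
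$$u(x,v)=1-\frac{\psi(x,v)}{\psi^*(x)},\qquad k(x)=\log\frac{\Sigma(x)}{\lambda\psi^*(x)}.$$
Property (a) is clear. The equation $T\psi=\lambda\psi$ reads $1-\E_xu\up(X_1,v)=(1-u(x,v))e^{-k(x)}$, which gives (b). By stationarity, the entropy rate of the chain is
$$\E\log\frac{\Sigma(X_0)}{\psi^*(X_1)}=\kappa+\log\lambda.$$
The chain follows walks in $H_j$, so this is at most $\log\rho_j$. Thus $\rho_{j+1}\le\lambda\le e^{-\kappa}\rho_j\le e^{-\kappa_0}\rho_j$.
\end{proof}

Turning an eigenvector into a Markov chain in this way is standard, see \cite{parry}. It remains to bound the rate of a certificate from below. Put $K_t(x)=\E_x\sum_{i=0}^{t-1}k(X_i)$, so that $\E K_t(X_0)=t\kappa$.

\begin{lemma}\label{lem:travel}
For all $x$, $v$ and $t\ge D$ we have $\E_xu(X_t,v)\le K_t(x)$. In particular, $\E\,u(X_0,v)\le D\kappa$.
\end{lemma}

\begin{proof}
Choose $v_0,\dots,v_t=v$ with $u(x,v_0)=0$ and $v_{i+1}\in N[v_i]$. By (b),
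$$\E_xu(X_{i+1},v_{i+1})\le\E_xu(X_i,v_i)+\E_xk(X_i).$$
Summing over $i$ proves the first claim. The second follows by stationarity.
\end{proof}

\section{Playing two robbers against each other}\label{sec:two}

From now on $\Delta$ is fixed, $D=O(\log n)$ and $n$ is large. Implied constants depend only on $\Delta$, on the constant in the bound for $D$ and, for expanders, on $\varphi$. We fix a robber chain and a certificate. All our lower bounds on $\kappa$ are at most of order $n^{-1/2}$, so we may assume that $\kappa\le n^{-1/2}$.

Let $b(x)$ be either zero for all $x$, or a median of $u(x,\cdot)$ for all $x$. Put $w=(u-b)_+$, and let $\eta\ge0$ be any function such that
\begin{equation}\label{eq:eta}
\E_xw\up(X_1,v)\le w(x,v)+\eta(x,v).
\end{equation}
If $b(x)>1/2$, then $u(x,\cdot)$ has mean at least $1/4$. So Lemma \ref{lem:travel} gives $\P(b(X_0)>1/2)\le4D\kappa$.

Let $(Y_t)$ be an independent copy of $(X_t)$. Let $g$ be either the identity or, if $G$ is vertex-transitive, an independent uniformly random automorphism. We have two independent robbers, at $r_t=r(X_t)$ and at $s_t=g\,r(Y_t)$, and we regard each as a cop who chases the other. Put
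$$w_t=w(X_t,s_t),\qquad w_t'=w(Y_t,g^{-1}r_t),$$
define $\eta_t$ and $\eta_t'$ in the same way, and let
$$W_t=w_tw_t',\qquad \Gamma_t=\eta_tw_t'+w_t\eta_t'+\eta_t\eta_t'.$$
Let $\F_t$ be generated by $g$ and by both chains up to time $t$. We have $w_{t+1}\le w\up(X_{t+1},s_t)$ and $w'_{t+1}\le w\up(Y_{t+1},g^{-1}r_t)$, and these two upper bounds are independent given $\F_t$. Therefore
\begin{equation}\label{eq:product}
\E[W_{t+1}\mid\F_t]\le(w_t+\eta_t)(w_t'+\eta_t')=W_t+\Gamma_t.
\end{equation}

This inequality is the source of the square root. The robbers meet with probability at least $1/n$ in each round, and $W_t$ is then close to 1. This has to be paid for by $\Gamma_t$, which we expect to be of order $\kappa^2$. To make the argument work, we must show that the robbers often separate after they meet.

Let $\nu$ be the law of $s_0$. If $g$ is random then $\nu$ is uniform, and otherwise $\nu$ is also the law of $r_0$. Put $P_j(v,v')=\P(s_j=v'\mid s_0=v)$, with an arbitrary distribution $P_j(v,\cdot)$ when $\nu(v)=0$. Given an integer $m$, call a time $t$ \emph{free} if
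$$\sum_{m\le j\le D}P_j(r_t,r_{t+j})\le\tfrac12.$$
This event depends only on the chain $X$.

\begin{lemma}\label{lem:free}
There are constants $m\ge2$ and $\varepsilon>0$ such that $\P(0\text{ is free})\ge\varepsilon$.
\end{lemma}

\begin{proof}
Choose constants $\delta,\varepsilon>0$ with $(2\delta+\varepsilon\log 2d)D\le\frac14\log n$, and then $m\ge2$ with $4j^4\le e^{\delta j}$ for all $j\ge m$. Suppose that $\P(0\text{ is free})<\varepsilon$.

We try to guess a future position of the first robber. Start at the pair $(0,r_0)$. From a pair $(t,v)$ with $t<D$, go with probability $1/2$ to $(t+1,v')$, where $v'$ is uniform in $N[v]$. For each $m\le j\le D$, go with probability $1/(2j^2)$ to $(t+j,v')$, where $v'$ has law $P_j(v,\cdot)$. With the remaining probability, give up. Unless we give up, we end at a pair $(t,v)$ with $D\le t<2D$. This guess depends only on $r_0$ and on independent randomness. Since $u(x,r(x))=1$, Lemma \ref{lem:travel} shows that $v=r_t$ with probability at most $\E K_{2D}(X_0)=2D\kappa$.

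Now condition on $X$, and suppose that we are at $(t,r_t)$. We go to $(t+1,r_{t+1})$ with probability at least $1/(2d)$. If $t$ is not free, then $P_j(r_t,r_{t+j})\ge1/(2j^2)$ for some $m\le j\le D$, and we go to $(t+j,r_{t+j})$ with probability at least $1/(4j^4)\ge e^{-\delta j}$. So the guess is correct with probability at least $e^{-2\delta D}(2d)^{-Q}$, where $Q$ is the number of free times in $[0,D)$. As $\E Q<\varepsilon D$, Jensen's inequality gives $2D\kappa\ge n^{-1/4}$. This contradicts $\kappa\le n^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:supply}
There is a constant $\gamma>0$ with the following property. If $\mathcal G$ is a set of states and $H$ is a positive integer with $(H+1)\,\P(X_0\notin\mathcal G)\le\gamma$, then
$$\frac{\E W_0}{H}+\E\bigl[\Gamma_0\,\mathbf 1_{\{X_0,Y_0\in\mathcal G\}}\bigr]=\Omega(1/n).$$
In particular, $\E\,\Gamma_0=\Omega(1/n)$.
\end{lemma}

\begin{proof}
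Take $m$ and $\varepsilon$ from Lemma \ref{lem:free} and put $\gamma=\varepsilon^2/64$. Call a time $t$ a \emph{parting} if
\begin{itemize}
\item[(i)] $r_t=s_t$, $b(X_t)\le1/2$ and $b(Y_t)\le1/2$,
\item[(ii)] $r_{t+j}\ne s_{t+j}$ for $m\le j\le D$, and
\item[(iii)] $u(X_{t+D},s_{t+D})\le1/8$.
\end{itemize}
At a parting we have $W_t\ge1/4$ and $W_{t+D}\le1/8$.

We first show that partings are frequent. For an event $A$, define
$$\mu_t(A)=\E\Bigl[\mathbf 1_A\,\mathbf 1_{\{r_t=s_t\}}\min\Bigl(1,\frac1{n\nu(r_t)}\Bigr)\Bigr]\le\P(A).$$
If $A$ depends only on $X$, then $\mu_t(A)=\E[\mathbf 1_A\min(\nu(r_t),1/n)]\le\P(A)/n$. The bound $\mu_t(A)\le\P(A)/n$ also holds if $A$ depends only on $Y$. This follows by symmetry when $g$ is the identity, and by averaging over $g$ otherwise.

Given $X$ with $t$ free, and given $s_t=r_t$, condition (ii) holds with probability at least $1/2$. Also $\P(\nu(r_t)<\varepsilon/(2n))\le\varepsilon/2$. Hence (ii) has $\mu_t$-measure at least
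$$\frac12\cdot\frac{\varepsilon}{2n}\cdot\frac\varepsilon2=\frac{8\gamma}n.$$
The failure of (i) has $\mu_t$-measure at most $8D\kappa/n$. Given $X_t$, $Y$ and $g$, condition (iii) fails with probability at most $8K_D(X_t)$ by Lemma \ref{lem:travel}. So its failure also has $\mu_t$-measure at most $8D\kappa/n$. Let $\mathcal E$ be the event that both chains stay in $\mathcal G$ during $[0,H]$. Its complement has $\mu_t$-measure at most $2\gamma/n$. Since $D\kappa=o(1)$, we get
\begin{equation}\label{eq:parting}
\P(\mathcal E\text{ holds and }t\text{ is a parting})\ge2\gamma/n.
\end{equation}

The rest is Doob's crossing argument. An \emph{episode} begins when $W_t\ge1/4$ and no episode is in progress, and it ends when next $W_t\le1/8$. Let $\iota_t=0$ if an episode has begun and not ended by time $t$, and let $\iota_t=1$ otherwise. Let $\sigma$ be the minimum of $H$ and the first time at which one of the chains is outside $\mathcal G$. If $N$ episodes begin in $[0,\sigma]$, then telescoping gives
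$$\sum_{t<\sigma}\iota_t(W_{t+1}-W_t)\ge\frac N4-\frac N8-W_0.$$
Taking expectations and using \eqref{eq:product}, we obtain
\begin{equation}\label{eq:crossing}
\tfrac18\E N\le\E W_0+H\,\E\bigl[\Gamma_0\,\mathbf 1_{\{X_0,Y_0\in\mathcal G\}}\bigr].
\end{equation}
Every parting lies in an episode. If $t$ and $t'\ge t+m$ are partings, then $t'>t+D$ by (ii), so they lie in different episodes by (iii). Thus an episode contains at most $m$ partings. On $\mathcal E$ we have $\sigma=H$, so \eqref{eq:parting} gives $\E N\ge2\gamma H/(mn)$. With \eqref{eq:crossing}, this proves the first claim. For the second, let $\mathcal G$ contain all states and let $H\to\infty$.
\end{proof}

No expansion has been used so far, and we can already improve \eqref{eq:erde}.

\begin{theorem}\label{thm:diameter}
If $G$ has bounded degree and diameter $O(\log n)$, then $c(G)=O(\sqrt{n\log n}\,)$.
\end{theorem}

\begin{proof}
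Take $b=0$, $\eta(x,v)=k(x)$ and $g$ the identity. By independence and Lemma \ref{lem:travel},
$$\E\,\Gamma_0=2\,\E[k(X_0)u(Y_0,r_0)]+\kappa^2\le(2D+1)\kappa^2.$$
Lemma \ref{lem:supply} gives $\kappa=\Omega(1/\sqrt{Dn}\,)$, and Theorem \ref{thm:reduction} applies.
\end{proof}

\section{Vertex-transitive expanders}

The factor $D$ appeared above because we compared a cop with one in the worst position. In an expander we can compare him with one in a typical position. In this section and the next, $G$ is a $\varphi$-expander and $b(x)$ is a median of $u(x,\cdot)$.

We write $\|f\|_q=(\frac1n\sum_v|f(v)|^q)^{1/q}$, and we abbreviate $\|w(x,\cdot)\|_q$ to $\|w(x)\|_q$. If $f\ge0$ is supported on at most $n/2$ vertices and $q\ge1$, then
\begin{equation}\label{eq:expand}
\|f\up\|_q^q\ge(1+\varphi)\|f\|_q^q\qquad\text{and}\qquad\|f\dn\|_q^q\le(1+\varphi)^{-1}\|f\|_q^q.
\end{equation}
Indeed, $\{f\up>y\}=N[\{f>y\}]$ and $N[\{f\dn>y\}]\subseteq\{f>y\}$ for every $y\ge0$, and we integrate over $y$.

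Fix a constant $p\in(1,2]$ with $d^{\,p-1}<1+\varphi$, and put $p'=p/(p-1)$. Let $z=(b-u)_+$, so that $u=b+w-z$.

\begin{lemma}\label{lem:norms}
There is a function $\eta\ge0$ that satisfies \eqref{eq:eta} and has the following properties:
\begin{itemize}
\item[\rm (a)] $\E\|z(X_0)\|_q=O(q\kappa)$ and $\E\|\eta(X_0)\|_q=O(q\kappa)$, uniformly for $q\ge1$, and
\item[\rm (b)] $\E\|w(X_0)\|_p=O(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $w(x,\cdot)$ and $z(x,\cdot)$ are supported on at most $n/2$ vertices, and $u\up=b+w\up-z\dn$. Put $a(x)=k(x)+b(x)-\E_xb(X_1)$, so that $\E\,a(X_0)=\kappa$. The certificate inequality becomes
\begin{equation}\label{eq:centred}
\E_x\bigl[w\up(X_1,v)-z\dn(X_1,v)\bigr]\le w(x,v)-z(x,v)+a(x).
\end{equation}
Averaging over $v$ and $x$ and using \eqref{eq:expand}, we get
$$\varphi\,\E\|w(X_0)\|_1+\frac\varphi{1+\varphi}\,\E\|z(X_0)\|_1\le\kappa.$$
Averaging \eqref{eq:centred} over $v$ alone gives $a(x)\ge-\|w(x)\|_1-\E_x\|z(X_1)\|_1$. So the negative part of $a$ has mean $O(\kappa)$, and hence so does its positive part $a_+$. Define
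$$\eta(x,v)=a_+(x)+\E_xz(X_1,v).$$
Then \eqref{eq:centred} implies \eqref{eq:eta}.

\medskip
(a) If $z(x,v)>0$, then $w(x,v)=0$. So \eqref{eq:centred} gives $z(x,v)\le a_+(x)+\E_xz\dn(X_1,v)$ for all $v$. By the triangle inequality and \eqref{eq:expand},
$$\E\|z(X_0)\|_q\le O(\kappa)+(1+\varphi)^{-1/q}\,\E\|z(X_0)\|_q.$$
As $1-(1+\varphi)^{-1/q}=\Omega(1/q)$, this proves the bound for $z$. The bound for $\eta$ follows.

\medskip
(b) For nonnegative functions $f_1,\dots,f_d$ we have
$$\Bigl\|\sum_if_i\Bigr\|_p\ge\Bigl(\sum_i\|f_i\|_p^p\Bigr)^{1/p}\ge d^{-(p-1)/p}\sum_i\|f_i\|_p.$$
A state has at most $d$ successors, so this applies to the left side of \eqref{eq:eta}. With \eqref{eq:expand} we obtain
$$\Bigl(\frac{1+\varphi}{d^{\,p-1}}\Bigr)^{1/p}\E_x\|w(X_1)\|_p\le\|w(x)\|_p+\|\eta(x)\|_p.$$
The factor on the left is a constant greater than 1. Averaging over $x$ and using (a) completes the proof.
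\end{proof}

\begin{theorem}\label{thm:transitive}
For all $\Delta$ and $\varphi$ there is a constant $C$ such that every vertex-transitive $\varphi$-expander $G$ of order $n$ and degree at most $\Delta$ satisfies $c(G)\le C\sqrt n$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Let $g$ be a uniformly random automorphism, and take $\eta$ from Lemma \ref{lem:norms}. Given $X_0$ and $Y_0$, each of the vertices $g\,r(Y_0)$ and $g^{-1}r(X_0)$ is uniform on $V$. Apply H\"older's inequality to the average over $g$, and then use the independence of $X_0$ and $Y_0$. This gives
$$\E\,\Gamma_0\le2\,\E\|\eta(X_0)\|_{p'}\;\E\|w(X_0)\|_p+\bigl(\E\|\eta(X_0)\|_2\bigr)^2=O(\kappa^2).$$
By Lemma \ref{lem:supply}, $\kappa=\Omega(n^{-1/2})$. The result follows from Theorem \ref{thm:reduction}.
\end{proof}

\section{Expanders without symmetry}

In this section $g$ is the identity. The difficulty is that $\Gamma_0$ may now be concentrated on rare states. We will leave these states out of the set $\mathcal G$ in Lemma \ref{lem:supply}, and for this we need to bound $\E W_0$. Put
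$$M=\E\bigl[u(X_0,s_0)\,u(Y_0,r_0)\bigr].$$
Then $M\ge\E W_0$ and $M\ge\sum_v\nu(v)^2\ge1/n$. The next proof uses the idea of averaging information over periods of length $D$, which also appears in \cite{erde}.

\begin{lemma}\label{lem:mass}
Let $S=D\lceil\log n\rceil$. Then $M\le e\,(S\kappa)^2$. In particular, $\kappa>0$.
\end{lemma}

\begin{proof}
For $0\le t\le S$, let $Z_t=\E[u(X_S,s_S)u(Y_S,r_S)\mid\F_t]$. This is a martingale with values in $[0,1]$ and mean $M$. Define $F_S=u$ and $F_t(x,v)=\E_xF_{t+1}\up(X_1,v)$. Backward induction, using the certificate inequality and the argument for \eqref{eq:product}, gives
$$F_t(x,v)\le u(x,v)+K_{S-t}(x)\qquad\text{and}\qquad Z_t\le F_t(X_t,s_t)\,F_t(Y_t,r_t).$$
Let $t+D\le S$. By Lemma \ref{lem:travel}, $\E_xF_{t+D}(X_D,v)\le K_S(x)$ for every $v$. The two chains are independent, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:root}
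\E\bigl[\sqrt{Z_{t+D}}\bigm|\F_t\bigr]^2\le K_S(X_t)\,K_S(Y_t).
\end{equation}

Let $\E^*$ denote expectation under the measure with density $Z_S/M$, and put $I_t=\E^*\log(Z_t/M)$. By convexity, $0\le I_0\le\dots\le I_S\le\log(1/M)\le\log n$. So $I_{t+D}-I_t\le1$ for some $t\le S-D$. For this $t$, put $\xi=\E^*[\log(Z_{t+D}/Z_t)\mid\F_t]$. Where $Z_t>0$, Jensen's inequality gives
$$\E\bigl[\sqrt{Z_{t+D}}\bigm|\F_t\bigr]=\sqrt{Z_t}\;\E^*\bigl[(Z_{t+D}/Z_t)^{-1/2}\bigm|\F_t\bigr]\ge\sqrt{Z_t}\,e^{-\xi/2}.$$
Taking expectations in \eqref{eq:root}, we get $(S\kappa)^2\ge M\,\E^*e^{-\xi}\ge Me^{-(I_{t+D}-I_t)}\ge M/e$.
\end{proof}

We also need to know that few vertices are much better than average for a cop.

\begin{lemma}\label{lem:average}
The function $f(v)=\E\,w(X_0,v)$ satisfies $\|f\|_q=O(q\kappa)$, uniformly for $q\ge1$.
\end{lemma}

\begin{proof}
Let $U(v)=\E\,u(X_0,v)$, let $\theta$ be a median of $U$, and put $y=(U-\theta)_+$. By the certificate inequality, $U$ changes by at most $\kappa$ along an edge. Hence $y\le y\dn+\kappa$, and \eqref{eq:expand} gives $\|y\|_q=O(q\kappa)$.

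We have $f\ge U-\E\,b(X_0)$, and $U\ge\theta$ on at least half of the vertices. So $\theta-\E\,b(X_0)\le2\|f\|_1=O(\kappa)$ by Lemma \ref{lem:norms}(b). Finally,
$$f=U-\E\,b(X_0)+\E\,z(X_0,\cdot)\le y+O(\kappa)+\E\,z(X_0,\cdot),$$
and Lemma \ref{lem:norms}(a) bounds the last term.
\end{proof}

\begin{theorem}\label{thm:expander}
If $G$ is a $\varphi$-expander of order $n$ and maximum degree at most $\Delta$, where $\Delta$ and $\varphi$ are fixed, then $c(G)=O(\sqrt n\,\log\log n)$.
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:norms}, and put
$$H=\lceil\log^5n\rceil,\qquad B=\log^{10}n,\qquad q=\lceil4p'\log_2B\rceil=O(\log\log n).$$
Write $A(x)=\|\eta(x)\|_q$. Let $\mathcal G$ consist of the states $x$ such that
$$n\nu(r(x))\le B,\qquad\|w(x)\|_p\le B\kappa,\qquad A(x)\le B\kappa,\qquad f(r(x))\le2\|f\|_q.$$
By Lemma \ref{lem:mass} and $\kappa\le n^{-1/2}$, we have $nM=O(\log^4n)$. Markov's inequality and Lemma \ref{lem:norms} show that the first three conditions fail for $X_0$ with probabilities at most $nM/B$, $O(1/B)$ and $O(q/B)$. At most $2^{-q}n$ vertices have $f>2\|f\|_q$. So the probability that the first condition holds and the last one fails is at most $B2^{-q}$. Altogether, $\P(X_0\notin\mathcal G)=O(\log^{-6}n)=o(1/H)$. Also $\E W_0/H\le M/H=o(1/n)$. Writing $\chi$ for the indicator of $X_0,Y_0\in\mathcal G$, we conclude from Lemma \ref{lem:supply} that
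\begin{equation}\label{eq:lower}
\E[\Gamma_0\chi]=\Omega(1/n).
\end{equation}

For an upper bound, let $\zeta=\eta\,\mathbf 1_{\{\eta>2A\}}$, and put $\zeta_0=\zeta(X_0,s_0)$ and $\zeta_0'=\zeta(Y_0,r_0)$. Since $\eta\le2A+\zeta$,
\begin{align*}
\Gamma_0\le{}&2A(X_0)w_0'+2A(Y_0)w_0+4A(X_0)A(Y_0)\\
&+\zeta_0(w_0'+\eta_0')+\zeta_0'(w_0+2A(X_0)).
\end{align*}
By independence and Lemmas \ref{lem:norms} and \ref{lem:average}, the first line contributes to $\E[\Gamma_0\chi]$ at most
$$8\|f\|_q\,\E A(X_0)+4\bigl(\E A(X_0)\bigr)^2=O(q^2\kappa^2).$$

For the second line, note that $\|\zeta(x)\|_{p'}\le2^{1-q/p'}A(x)\le2B^{-3}\kappa$ for $x\in\mathcal G$. Also $\P(s_0=v,\,Y_0\in\mathcal G)\le B/n$ for every $v$, and likewise for the first robber. Hence the random variables $\zeta_0\chi$ and $\zeta_0'\chi$ have $L^{p'}$ norm at most $2B^{-2}\kappa$. In the same way, $w_0\chi$, $w_0'\chi$, $\eta_0'\chi$ and $A(X_0)\chi$ have $L^p$ norm at most $B^2\kappa$. By H\"older's inequality, the second line contributes $O(\kappa^2)$.

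Comparing with \eqref{eq:lower} gives $\kappa=\Omega(1/(q\sqrt n\,))$, and Theorem \ref{thm:reduction} completes the proof.
\end{proof}

\section{Connection to Meyniel's Conjecture}

Cayley graphs are vertex-transitive, so Theorem \ref{thm:transitive} has the following consequence.

\begin{corollary}
Conjecture \ref{conj:meyniel} holds for every family of Cayley graphs of bounded degree that forms an expander family. In particular, it holds for the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{lps} of any fixed degree.
\end{corollary}

Our results stop short of Conjecture \ref{conj:meyniel} for all graphs of bounded degree. Theorem \ref{thm:reduction} cannot give this by itself, because graphs of large diameter can have certificates of small rate. For example, let the robber run around a cycle of length $n$ in a fixed direction. Put $u=1-i/(n-1)$ for a cop who is $i$ steps ahead of him, where $0\le i<n$. This defines a certificate of rate $2/(n-1)$. Whether the factor $\log\log n$ can be removed from Theorem \ref{thm:expander} is also left open.

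\end{document}
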